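\documentclass[preprint,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\begin{document}

\title{Two-bit gates and one work bit are universal\\
for continuous families of quantum computations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that one fixed network of two-bit gates can execute every
$n$-bit unitary operation exactly, with rotation angles that are
real-analytic functions of the operation on the whole unitary group. For
every number $m\geq1$ of initialized work bits, the network has $O(4^n)$
gates and depth $O(n+4^n/(n+m))$. These orders are optimal. The best previous
result attained them with a circuit designed separately for each operation.
The work bit cannot be dropped: without it, the least number of pieces into
which the unitary group must be cut, if the gates are to vary continuously on
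each piece, is exactly $2^n+1$ for $n\geq3$. The lower bound holds even for
gates on $n-1$ bits, and for any accuracy short of total failure.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A quantum computer needs to couple only two of its bits at a time.
DiVincenzo~\cite{DiV} proved this by obtaining Deutsch's three-bit gates from
commutators of two-bit operations. His construction was approximate, and he
left the design of efficient networks as an open problem.

For a single operation $U$ on $n$ bits, that problem is now solved up to
constant factors. Barenco {\em et al.}~\cite{Bar} gave an exact construction.
The number of gates was then reduced to the optimal order $4^n$~\cite{Var},
with later improvements in the constant~\cite{SBM,Krol}. Sun
{\em et al.}~\cite{Sun} showed that with $m$ work bits the depth, or number
of parallel time steps, must be at least of order $n+4^n/(n+m)$. Very
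recently Nehoran, Slote and Yuen~\cite{NSY} and Cao~\cite{Cao} reached depth
$O(n)$, and Yuan, Zi and Zhang~\cite{YZZ} attained the optimal size and depth
together for every $m$.

These theorems provide a circuit for each $U$, and say nothing about how the
circuits for neighboring operations are related. Often, however, one needs a
whole family of operations, depending on couplings or on variational
parameters~\cite{SM}. To interpolate between calibrated settings, or to
differentiate the settings with respect to a parameter, one wants fixed
wiring and gates that vary smoothly. It is then natural to ask whether
two-bit gates are universal for families, and at what cost.

Here I answer both questions. If there is at least one initialized work bit,
two-bit gates are universal for families, and the cost is only a constant
factor. A single network of optimal size and depth executes every $U$, with
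angles that are real-analytic functions of $U$. Any continuous, smooth or
analytic family therefore inherits gates of the same regularity. Fixing $U$
recovers the theorem of Ref.~\cite{YZZ} for $m\geq1$.

If there is no work bit, universality for families is false, and it already
fails for the three-bit gates treated in Ref.~\cite{DiV}. I determine the
extent of the failure: a synthesis method without work bits needs $2^n+1$
continuous branches, and this number suffices, again at optimal size and
depth.

The closest earlier results on continuity that I know concern other problems.
Vaserstein~\cite{Vas} related homotopy to the factorization of matrix-valued
functions into elementary matrices. Gavorov\'a, Seidel and Touati~\cite{GST}
found topological obstructions for circuits that call an unknown unitary as
an oracle. The use of cohomology to count the branches of an algorithm is due
to Schwarz and Smale~\cite{Schwarz}.

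\section{Building a continuous compiler}
\label{sec:build}

\subsection{Why continuous compilation is impossible without a clean bit}
\label{sec:why}

Throughout, ``bit'' means qubit, $N=2^n$, and matrix norms are operator
norms. Any two bits may be coupled. A {\em compiler} on a set
$\Omega\subset U(N)$ is a fixed finite sequence of gate positions, together
with gates $g_1(U),\ldots,g_L(U)$ that are continuous functions of
$U\in\Omega$. Their product is $C(U)$. Work bits are {\em clean} if they
start in $|0\rangle$. An exact compiler with clean bits satisfies
\begin{equation}
C(U)\,|\psi\rangle|0\cdots0\rangle=(U|\psi\rangle)\,|0\cdots0\rangle
\quad\mbox{for all }\psi .
\label{exact}
\end{equation}
Work bits are {\em borrowed} if their initial state is arbitrary, so that the
desired operation is $U\otimes\openone$.

For the negative result I ask for almost no accuracy. Say that a compiler
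{\em fails outright} at $U$ if it takes some input state to a state
orthogonal to the correct output.

\medskip\noindent{\bf Theorem 1.} {\em Let $n\geq3$, and let $U(N)$ be
covered by $r$ arbitrary subsets, each carrying a compiler that never fails
outright.

(a) If there are no work bits, and every gate acts on at most $n-1$ bits,
then $r\geq N+1$.

(b) If there are any number of borrowed bits, and every gate acts on at most
two bits, then $r\geq N-3$.

(c) The value $r=N+1$ is attained by exact compilers without work bits, each
having $O(4^n)$ one- and two-bit gates and depth $O(4^n/n)$.}
\medskip

I prove (a) and (b) now, and (c) in Sec.~\ref{sec:one}.

First, the subsets may be assumed open. Given $a\in\Omega$, choose
$0<\delta_a<1$ so that gates within $2\delta_a$ of the $g_l(a)$ do not fail
outright on any target within $\delta_a$ of $a$. Choose
$0<\rho_a\leq\delta_a$ so that $\|g_l(a')-g_l(a)\|<\delta_a$ for all $l$
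whenever $a'\in\Omega$ and $\|a'-a\|<2\rho_a$. On the union of the open balls
of radii $\rho_a$ about the points $a$, average the matrices $g_l(a)$ with a
subordinate partition of unity. At any point, let $a$ be the contributing
center with the largest radius. All contributing centers are within $2\rho_a$
of $a$, so the average is within $\delta_a$ of $g_l(a)$. It is therefore
invertible, and its unitary polar factor is within $2\delta_a$ of $g_l(a)$.
These polar factors form a compiler that never fails outright on an open set
containing $\Omega$.

Next, recall that $H^*(U(M);\mathbb Z)$ is the exterior algebra on classes
$\xi_1,\ldots,\xi_M$, where $\xi_j$ has degree $2j-1$. These classes are
primitive, and they are compatible with the inclusions $U(M)\subset U(M+1)$
if one puts $\xi_j=0$ for $j>M$~\cite{Borel}. For a continuous
unitary-valued function $f$ on $\Omega$, write $\xi_j(f)$ for the pullback of
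$\xi_j$. It depends only on the homotopy class of $f$, so it is unchanged by
conjugation with a constant unitary. It obeys
\begin{equation}
\xi_j(ff')=\xi_j(f)+\xi_j(f'),\qquad
\xi_j(f\oplus\openone)=\xi_j(f),\qquad
\xi_j(f\otimes\openone_s)=s\,\xi_j(f).
\label{classes}
\end{equation}
The first two rules express primitivity and compatibility. The third follows
because $f\otimes\openone_s$ is a product of $s$ constant conjugates of
$f\oplus\openone$.

In case (a), the expectation values of $U^\dagger C(U)$ fill the convex hull
of its eigenvalues, and none of them is zero. The eigenvalues thus lie in an
open half-plane whose boundary passes through $0$. So does the phase
$\tau=\mathop{\rm tr}(U^\dagger C)/|\mathop{\rm tr}(U^\dagger C)|$. It follows
that $\tau^{-1}U^\dagger C$ never has the eigenvalue $-1$, and its principal
logarithm gives a homotopy to the identity. By Eq.~(\ref{classes}),
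\begin{equation}
\xi_j|_\Omega=\xi_j(C)-N\xi_j(\tau).
\label{restrict}
\end{equation}
Every gate leaves some bit alone, so it is conjugate to a matrix
$f\otimes\openone_2$. The right side of Eq.~(\ref{restrict}) is therefore
divisible by two, and every $\xi_j$ vanishes on $\Omega$ with $\mathbb Z_2$
coefficients.

Suppose that $r\leq N$ such open sets $\Omega_1,\ldots,\Omega_r$ covered
$U(N)$. Each $\xi_j$, $j\leq r$, would lift to
$H^*(U(N),\Omega_j;\mathbb Z_2)$. The product of the lifts would lie in
$H^*(U(N),\bigcup_j\Omega_j;\mathbb Z_2)=0$. But $\xi_1\cdots\xi_r$ is
nonzero modulo two. This proves (a).

In case (b), with $m$ borrowed bits, the same homotopy gives
$2^m\xi_j|_\Omega=\xi_j(C)-2^mN\xi_j(\tau)$. The gates take values in $U(4)$
and $\tau$ in $U(1)$, so the right side is zero for $j\geq5$. Applying the
product argument to $\xi_5,\ldots,\xi_N$ with rational coefficients gives
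$r>N-4$. This proves (b).

The obstruction appears in a familiar example. Consider the three-bit gates
that apply $v\in SU(2)$ to the third bit when the first two bits are 1. For
this family $\xi_2$ is a generator of $H^3(SU(2);\mathbb Z)$, and so is not
divisible by two. Each member of the family is a product of two-bit gates,
but the family is not a product of continuous families of two-bit gates on
the same three bits. The standard five-gate circuit~\cite{Bar} has a
discontinuity in its choice of $\sqrt v$, and no number of additional gates
will remove it.

\subsection{Analytic network with clean work bits}
\label{sec:net}

Call a network {\em analytic} if its wiring is fixed and each gate is either
a constant one- or two-bit gate, or a one-bit phase gate
\begin{equation}
P(\theta(U))=\begin{pmatrix}1&0\\0&e^{i\theta(U)}\end{pmatrix},
\end{equation}
where $\theta$ is a single-valued, real-analytic, real function of the
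target. The main result is the following.

\medskip\noindent{\bf Theorem 2.} {\em For all $n\geq1$ and $m\geq1$ there is
an analytic network with at most $m$ clean work bits that satisfies
Eq.~(\ref{exact}) for every $U\in U(2^n)$. It has $O(4^n)$ gates and depth}
\begin{equation}
O\left(n+\frac{4^n}{n+m}\right).
\end{equation}

The implied constants are absolute. Both orders match the lower bounds for
exact circuits, which hold with no requirement of
continuity~\cite{Sun,YZZ}.

One work bit evades Theorem 1 because the network may act as it likes when
that bit starts in $|1\rangle$. If it applies $U^\dagger$ there, the classes
$\xi_j$ cancel. This is Whitehead's lemma of $K$-theory, which I use in the
form
\begin{equation}
\begin{pmatrix}U&0\\0&U^\dagger\end{pmatrix}
=V(U)^2\begin{pmatrix}0&\openone\\-\openone&0\end{pmatrix},
\qquad
V(U)=\frac1{\sqrt2}\begin{pmatrix}\openone&-U\\U^\dagger&\openone\end{pmatrix}.
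\label{white}
\end{equation}
The eigenvalues of $V(U)$ are $e^{\pm i\pi/4}$, so $\|V(U)-\openone\|<1$ for
every $U$. A compiler on this one neighborhood of the identity therefore
yields a compiler on all of $U(N)$. The remaining work is to reach optimal
size and depth without introducing a singularity.

\section{Demonstration of analytic networks\protect\\
of optimal size and depth}
\label{sec:demo}

\subsection{Background: What Yuan, Zi and Zhang proved}
\label{sec:back}

The circuit of Ref.~\cite{YZZ} encodes its input as one excitation shared
among many oscillators, as does that of Ref.~\cite{NSY}. It then applies a
constant number of quadratic phases and Fourier transforms. To save gates,
the terms of each phase are sorted into strong and weak ones by a threshold.
The weak terms are handled in groups, by polynomial approximation and
amplitude amplification. The remaining error is normalized, prepared as a
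state, and added back coherently (see also Refs.~\cite{Cao,NSY}). For small
$m$, the quantum Shannon decomposition~\cite{SBM} is applied first.

Three of these steps are not continuous in $U$. The threshold changes the
circuit when an entry crosses it. Normalization and state preparation are
singular where amplitudes vanish. The Shannon decomposition requires a choice
of eigenvectors. I keep the outline of Ref.~\cite{YZZ} and replace these
three steps. Two known tools will be needed, and I review them to show that
they preserve analyticity. The {\em width} of a network is its total number
of bits.

\medskip\noindent{\bf Diagonal gates}~\cite{Sun}. {\em A $q$-bit gate
$|y\rangle\mapsto e^{i\phi_y}|y\rangle$, with real-analytic $\phi_y$, has an
analytic network of $O(2^q)$ gates and depth $O(q+2^q/w)$ within any width
$w\geq q$. In particular, width $O(2^q/q)$ permits depth $O(q)$.}
\medskip

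To see this for $q\geq2$, write
$\phi_y=\phi_0+\sum_{s\neq0}\theta_s\,(s\cdot y\bmod2)$. The $\theta_s$ are
fixed linear combinations of the $\phi_y$. The overall phase takes two gates
$P(\phi_0)$ and two NOTs. It remains to bring each parity $s\cdot y$ onto
some bit, by a fixed pattern of XOR (controlled-NOT) gates, and to apply
$P(\theta_s)$ there once.

Split $y=(y',y'')$, and likewise $s$, with $t=\lfloor q/2\rfloor$ bits in
$y''$. Any $t$ consecutive powers of a primitive element of
$\mathbb F_{2^t}$ are linearly independent, so $O(2^t/t)$ bases cover the
nonzero $s''$. Cut a Gray code for $s'$ into $O(2^{q-t}/q)$ segments of
length at most $q$. One {\em task} treats one basis $s''_1,\ldots,s''_t$ and
one segment. In it the $i$th bit of $y''$ holds
$s''_i\cdot y''+\gamma^{(i)}\cdot y'$, where $\gamma^{(i)}$ is the current
code word shifted cyclically by $i$ places. Setting up the task is an
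invertible linear map, which has XOR depth $O(q)$~\cite{KMS}. Each step along
the segment is a single layer of XORs, because the shifts make the controls
distinct. Finally the XORs are undone. Give each parity with $s''=0$ a task
of its own. There are then $O(2^q/q^2)$ tasks, each of width $q$ and depth
$O(q)$. Sharing them among $\lfloor w/q\rfloor$ copies of $y$, with no more
copies than tasks, gives the stated bounds.

\medskip\noindent{\bf Blocks}~\cite{BCCKS}. The {\em block} of a network $C$
is the operator $B=\langle0|C|0\rangle$, where the expectation is over its
work bits. It has norm at most 1, and it is analytic if $C$ is. If $B$ is
unitary, the work bits return exactly to zero. There are three rules.

(i) Networks with separate work bits, run in succession, multiply their
blocks.

(ii) From blocks $B_r$ and constants $c_r$ with $\sum|c_r|\leq1$ one obtains
the block $\sum c_rB_r$. Prepare a selector with amplitudes $\sqrt{|c_r|}$,
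run the selected network with the phase of $c_r$, and undo the preparation.
Any leftover amplitude is sent to a branch that flips a fresh work bit.

(iii) Let $\Gamma=\openone-2|0\rangle\langle0|$ on the work bits. Expanding
the two reflections shows that $-C\Gamma C^\dagger\Gamma C$ has the block
$3B-4BB^\dagger B$.

A constant number of uses of these rules changes width $w$ and depth $T$ to
$O(w)$ and $O(T+\log w)$, since controls can be copied, and $\Gamma$
computed, by binary trees. The networks stay analytic, because a controlled
$P(\theta)$ consists of XORs and gates $P(\pm\theta/2)$.

I also use the standard reversible simulation of Boolean circuits. A circuit
of size $s$ and depth $T$, with bounded fan-in and fan-out, can be computed
and uncomputed with $O(s)$ clean bits in depth $O(T)$.

\subsection{Proof that one work bit suffices}
\label{sec:one}

Let $M=2^q$ and ${\cal A}=\{V\in U(M):\|V-\openone\|<1\}$. This set is
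contractible, as it consists of the $e^{iH}$ with $H$ Hermitian and
$\|H\|<\pi/3$. I will show that Givens elimination, long used in quantum
circuits~\cite{Reck,Var}, has no singularity on $\cal A$ when the pivots are
taken on the diagonal.

For later use, divide $V$ into $K\times K$ submatrices, which I call its
entries; $K<M$ is a power of two. For any $K\times K$ matrix $Z$ define
\begin{equation}
G(Z)=\begin{pmatrix}(\openone+Z^\dagger Z)^{-1/2}&0\\
0&(\openone+ZZ^\dagger)^{-1/2}\end{pmatrix}
\begin{pmatrix}\openone&Z^\dagger\\-Z&\openone\end{pmatrix}.
\label{givens}
\end{equation}
This matrix is unitary and real-analytic in $Z$, and $G(Z)^{-1}=G(-Z)$. Take
the columns $j$ in increasing order, and within each column the rows $i>j$ in
increasing order. Apply $G(Z)$ to rows $j$ and $i$, with
$Z=V_{ij}V_{jj}^{-1}$ formed from the current entries. This clears $V_{ij}$
and multiplies the pivot $V_{jj}$ by $(\openone+Z^\dagger Z)^{1/2}$.

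The pivots are always invertible. Initially every leading principal submatrix
is invertible, being at distance less than 1 from the identity. In particular
the first pivot is invertible, and it remains so. The rotations of the first
row with rows $2,\ldots,\ell$ keep the leading $\ell\times\ell$ submatrix
invertible and clear its first column below the pivot. Its part in rows and
columns $2,\ldots,\ell$ is then invertible, and the remaining rotations for
the first column do not touch those rows. When the first column is finished,
unitarity makes the matrix a direct sum of the pivot and a smaller unitary.
We have just seen that all leading submatrices of this smaller unitary are
invertible, so induction applies.

The elimination ends with a matrix $\Delta$ having only diagonal entries.
Thus
\begin{equation}
V=\Big(\prod_{j<i}G_{ji}(-Z_{ji})\Big)\,\Delta ,
\label{factor}
\end{equation}
in a fixed order, with all $Z_{ji}$ and $\Delta$ analytic on $\cal A$.

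Now take $K=1$ and number the rows from $0$ to $M-1$. The phases of $\Delta$
have single-valued analytic arguments, since $\cal A$ is contractible. If two
rotations share a row, the earlier one has the smaller value of $i+j$. The
rotations may therefore be regrouped into $2M-3$ layers of disjoint
rotations, one for each value of $t=i+j$. This is a standard parallel
ordering~\cite{Gent}.

A fixed permutation turns layer $t$ into rotations of a single bit. Subtract
$\lceil t/2\rceil$ modulo $M$ from the row number. For odd $t$, paired rows
become $e$ and $-1-e$, which are bitwise complements. For even $t$ they
become $e$ and $-e$, with $0<e<M/2$. These become complements on subtracting
1 from the lower $q-1$ bits when the top bit is 0. Now XOR the top bit into
all the others and negate it. Rows $j$ and $i$ then differ only in the top
bit, which is 0 for $j$. Using Fourier addition~\cite{Draper}, the
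permutation takes $O(q^2)$ constant gates and no work bits. The layer has
become a gate $G(z_y)$ on the top bit, selected by the other bits $y$, with
$z_y=0$ for idle pairs.

The usual Euler angles of $G(z)$ are singular at $z=0$, so I use different
ones. Put $\zeta=z/(1+\sqrt{1+|z|^2})$. Then $|\zeta|<1$, and
$G(z)=G(\zeta)^2$ by the half-angle formula for the tangent. Moreover
\begin{equation}
G(\zeta)G(1)=\frac1{\sqrt{2(1+|\zeta|^2)}}
\begin{pmatrix}1-\bar\zeta&1+\bar\zeta\\-1-\zeta&1-\zeta\end{pmatrix}
=e^{i\alpha\sigma_z}e^{i\beta\sigma_y}e^{i\gamma\sigma_z},
\end{equation}
where
\begin{equation}
\alpha\pm\gamma=\arg(1\mp\bar\zeta),\qquad
\beta=\arctan\frac{|1+\zeta|}{|1-\zeta|}.
\end{equation}
Since $1\pm\zeta$ have positive real part, these angles are analytic for all
$z\in\mathbb C$. A constant gate turns $\sigma_y$ into $\sigma_z$. Each layer
therefore consists of six diagonal gates with analytic phases and $O(q^2)$
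constant gates. We conclude that, within any width $w\geq q$, there is an
exact analytic network on $\cal A$ with
\begin{equation}
O(M^2)\ \mbox{gates and depth}\ O(Mq^2+M^2/w).
\label{mesh}
\end{equation}

Take $q=n+1$ and $w=n+m$, and use Eq.~(\ref{white}). This proves Theorem 2
for $m=1$ and for all $m\leq2^n/n^2$, since in these cases
$Mq^2=O(M^2/w)$. It also proves the theorem for all $m$ when $n$ is bounded.
From now on $n$ may be assumed large.

Equation (\ref{mesh}) also gives Theorem 1(c), by means of a classical
covering of the unitary group~\cite{Singhof}. For each of $N+1$ distinct
phases $\omega$, take the set of $U$ that do not have $-\omega$ as an
eigenvalue. These sets cover $U(N)$. On each of them
$U=\omega(e^{iH/3})^3$, with $H$ analytic and $\|H\|<\pi$. Since
$e^{iH/3}\in\cal A$, we may apply Eq.~(\ref{mesh}) with $w=q=n$.

\subsection{Proof that depth $O(n)$ can be reached}
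\label{sec:fast}

In this subsection I construct an exact analytic network on all of $U(N)$,
with width $O(4^n/n)$ and depth $O(n)$. Its number of gates is then
automatically $O(4^n)$. All estimates are uniform in $U$ and in the
normalized input state.

\subsubsection{Oscillator encoding}

This step follows Ref.~\cite{NSY}. I include the derivation because the
pointwise bound (\ref{envelope}) will be needed again. Put $d=4N$ and
\begin{equation}
S=\begin{pmatrix}0&J^T\\J&0\end{pmatrix},\qquad
J=\begin{pmatrix}\mathop{\rm Re}U&-\mathop{\rm Im}U\\
\mathop{\rm Im}U&\mathop{\rm Re}U\end{pmatrix}.
\end{equation}
The matrix $S$ is real, symmetric and traceless, and $S^2=\openone$. With
$|\chi\rangle=(|0\rangle-i|1\rangle)/\sqrt2$, it takes
$|0\rangle|\chi\rangle|\psi\rangle$ to $|1\rangle|\chi\rangle U|\psi\rangle$.
It is therefore enough to execute $iS$.

For a unit vector $v\in\mathbb C^d$, let
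$f_v(x)=\sqrt2\,\pi^{-d/4}(v^Tx)e^{-|x|^2/2}$ on $\mathbb R^d$. Let $\cal Q$
be multiplication by $e^{ix^TSx/2}$, and let $\cal F$ be the unitary Fourier
transform. Then
\begin{equation}
{\cal Q}{\cal F}^{-1}{\cal Q}{\cal F}{\cal Q}\,f_v=f_{iSv}.
\label{shear}
\end{equation}
Indeed, in orthogonal coordinates that diagonalize $S$ the variables
separate. For an eigenvalue $s=\pm1$, the coefficient $a$ in $e^{-at^2/2}$
goes through the values
\begin{equation}
1\to1-is\to\tfrac12(1+is)\to\tfrac12(1-is)\to1+is\to1 .
\label{flow}
\end{equation}
The two Fourier integrals multiply $e^{-t^2/2}$ by
$\sqrt2/(1-is)=e^{is\pi/4}$, and $te^{-t^2/2}$ by the cube of this number.
Since $\mathop{\rm tr}S=0$, the net factor is $is$ for the excited
coordinate. This is Eq.~(\ref{shear}).

Let $f$ be any of the six functions met along Eq.~(\ref{shear}). By
Eq.~(\ref{flow}) and normalization,
$|f|=\sqrt{2\alpha}\,|v'^Tx|\,(\alpha/\pi)^{d/4}e^{-\alpha|x|^2/2}$, where
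$v'$ is a unit vector and $\alpha$ is $1$ or $\frac12$. Use
$|x|\leq\sqrt d\,e^{|x|^2/2d}$ and put $\mu=\alpha-1/d\in[\frac14,1]$. Since
$(\alpha/\mu)^{d/4}\leq2$,
\begin{equation}
|f(x)|\leq3\sqrt d\,\prod_{j=1}^dg(x_j),\qquad
g(t)=(\mu/\pi)^{1/4}e^{-\mu t^2/2}.
\label{envelope}
\end{equation}

Represent each coordinate by a register holding an integer $u_j$ modulo $R$,
taken in the range $-R/2\leq u_j<R/2$. Here $R$ is a power of two with
$C_0n\leq R<2C_0n$, and $C_0$ is a large constant. With $h=\sqrt{2\pi/R}$,
define
\begin{equation}
[f]=h^{d/2}\sum_{u\in\mathbb Z^d}f(hu)\,|u\bmod R\rangle ,
\end{equation}
and let $\{f\}$ be the same sum restricted to the box $|u_j|<R/2$. Let $F$ be
the discrete Fourier transform on every register, and let
\begin{equation}
D|u\rangle=e^{i\pi u^TSu/R}|u\rangle .
\end{equation}
Then $D\{f\}=\{{\cal Q}f\}$ by definition, and $F[f]=[{\cal F}f]$ by Poisson
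summation.

In one dimension, the Gaussian tail gives $\|[g]-\{g\}\|=O(e^{-cR})$, and
Poisson summation gives $\|\{g\}\|=1+O(e^{-cR})$, for an absolute $c>0$. By
Eq.~(\ref{envelope}), each component of $[f]-\{f\}$ is at most $3\sqrt d$
times the same component of $[g]^{\otimes d}-\{g\}^{\otimes d}$ in modulus.
Replacing one tensor factor at a time, we find for large $C_0$ that
\begin{equation}
\|[f]-\{f\}\|=O(d^{3/2}e^{-cR})=O(N^{-3}).
\end{equation}
Consequently
\begin{equation}
\|DF^{-1}DFD\{f_v\}-\{f_{iSv}\}\|=O(N^{-3}).
\label{discrete}
\end{equation}

The encoding is done by a constant network. First convert the index of $v$
from binary to a string of $d$ bits containing a single 1, in width $O(d)$
and depth $O(n)$~\cite{Sun}. Then map each of these bits to a register,
sending $|0\rangle$ and $|1\rangle$ to the normalized samples of
$\pi^{-1/4}e^{-t^2/2}$ and $\sqrt2\,\pi^{-1/4}te^{-t^2/2}$ on the box. The
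two samples are orthogonal by parity, and an isometry from one bit into
dimension $R$ takes $O(R)=O(n)$ gates~\cite{Iten}. The normalization factors
are $1+O(e^{-cR})$, so $v$ is mapped to within $O(N^{-3})$ of $\{f_v\}$. The
transform $F$ takes $O(\log^2R)$ gates per register. Only $D$ depends on $U$.

\subsubsection{Making all the coefficients small}

A small coefficient of $u^TSu$ is cheap to apply, but some entries of $S$ may
be as large as 1, and their positions move with $U$. Instead of locating the
large entries, I spread them out with a fixed Walsh transform. The idea of
making a vector flat by using two bases at once comes from Kashin
representations~\cite{LV}. The version needed here is given by a rational
formula.

Let $W$ be the $d\times d$ Walsh matrix, with entries $\pm1$ and
$W^2=d\openone$. Define
\begin{equation}
A_{jk}=\frac{S_{jk}}{1+\sqrt d\,S_{jk}^2},\qquad
A'=\frac1d(S-A)W,\qquad\mbox{so that}\quad S=A+A'W .
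\label{flat}
\end{equation}
The inequality $1+\sqrt d\,s^2\geq2d^{1/4}|s|$ bounds $|A_{jk}|$, and also
gives $|S_{jk}-A_{jk}|\leq\frac12d^{1/4}S_{jk}^2$. The rows of $S$ are unit
vectors, so the absolute values in any row of $S-A$ sum to at most
$\frac12d^{1/4}$. Hence, for every $U$,
\begin{equation}
|A_{jk}|\leq\tfrac12d^{-1/4},\qquad|A'_{jk}|\leq\tfrac12d^{-3/4}.
\label{small}
\end{equation}

The network computes the integer vector $z=Wu$ into work bits. Since $W$ is a
tensor product of two Walsh matrices of order $O(\sqrt d)$, this takes two
rounds of $d$ signed sums, each of $O(\sqrt d)$ integers with $O(n)$ bits.
Carry-save addition does it in width $O(nd^{3/2})$ and depth $O(n)$.

Let $Y$ be a power of two with $nR\sqrt d\leq Y<2nR\sqrt d$. Call $u$
{\em good} if $|z_k|\leq Y$ for all $k$. Under the distribution on the box
proportional to $\prod_jg(hu_j)^2$, the $u_j$ are independent, have mean
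zero, and lie in intervals of length $R$. Hoeffding's inequality bounds the
probability that $u$ is not good by $2de^{-2n^2}$. By Eq.~(\ref{envelope}),
the part of $\{f\}$ on such $u$ has squared norm
\begin{equation}
O(d^2e^{-2n^2}).
\label{bad}
\end{equation}
It is therefore enough to approximate $D$ on good $u$.

By Eq.~(\ref{flat}), the phase to be applied is
\begin{equation}
\frac\pi Ru^TSu=\sum_{j,k}(\pi RA_{jk})\,\frac{u_j}R\,\frac{u_k}R
+\sum_{j,k}(\pi YA'_{jk})\,\frac{u_j}R\,\frac{z_k}Y .
\label{phase}
\end{equation}
For good $u$, all the fractions on the right lie in $[-1,1]$. By
Eq.~(\ref{small}), all the coefficients in parentheses are $O(n^2N^{-1/4})$.
They are analytic in $U$.

\subsubsection{Applying the phase}

Put $b=2^{\lfloor n/16\rfloor}$ and cut each sum in Eq.~(\ref{phase}) into
fixed $b\times b$ tiles. One tile contributes a phase
\begin{equation}
\phi=\sum_{j,k=1}^ba_{jk}\,\frac{u_j}R\,\frac{p_k}X ,
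\end{equation}
where $(p,X)$ is $(u,R)$ or $(z,Y)$, with the indices renumbered. For large
$n$,
\begin{equation}
2b^2|a_{jk}|=O(n^2N^{-1/8})\leq N^{-1/10}.
\label{tile}
\end{equation}
Each tile receives its own copy of the $2b$ integers that it needs, through
XOR trees of depth $O(n)$.

I first produce the block $2\phi$. Following the comparison method of
Ref.~\cite{Sanders}, note that an integer $p$ with $|p|\leq X$ satisfies
\begin{equation}
\frac pX=\frac1{2X}\sum_{t=-X}^{X-1}\mathop{\rm sgn}(p-t-\tfrac12).
\end{equation}
Take work registers for $j$, $k$, a sign $\sigma=\pm1$, and integers
$-R\leq t<R$ and $-X\leq t'<X$. Apply Hadamard gates to them, multiply by
\begin{equation}
\exp\big[i\sigma\arccos(2b^2a_{jk})\big]\,
\mathop{\rm sgn}(u_j-t-\tfrac12)\,\mathop{\rm sgn}(p_k-t'-\tfrac12),
\label{avg}
\end{equation}
and apply the Hadamard gates again. The block is diagonal in the copied
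integers. Its value is the average of Eq.~(\ref{avg}) over the work
registers, which is $2\phi$ for good $u$.

The first factor in Eq.~(\ref{avg}) is a diagonal gate on
$2\log_2b+1=\Theta(n)$ bits. Its phases are analytic by Eq.~(\ref{tile}), and
it takes width $O(b^2/n)$ and depth $O(n)$. The two signs do not depend on
$U$. They are computed by selection and comparison circuits of size $O(bn)$
and depth $O(n)$.

Next, as for the weak terms of Ref.~\cite{YZZ}, a polynomial of fixed degree
converts this block into a phase. Let
\begin{equation}
\tau(\phi)=\sum_{r=0}^{49}\frac{(i/2)^r}{r!}\,(2\phi)^r .
\end{equation}
For good $u$ we have $|\phi|\leq N^{-1/10}$, so
$|\tau-e^{i\phi}|\leq N^{-5}$. The coefficients of $\tau/2$, as a polynomial
in $2\phi$, have absolute sum less than $\frac12e^{1/2}<1$. Rules (i) and
(ii) thus give the block $\tau/2$, and rule (iii) gives
\begin{equation}
\tfrac32\tau-\tfrac12|\tau|^2\tau=e^{i\phi}+O(N^{-5}).
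\end{equation}

Run all $2d^2/b^2$ tiles in parallel, and then uncompute the copies and $z$.
The depth is $O(n)$, and the width is
\begin{equation}
\frac{2d^2}{b^2}\,O\left(\frac{b^2}n+bn\right)+O(nd^{3/2})
=O\left(\frac{4^n}n\right).
\end{equation}
The resulting block $\widetilde D$ is diagonal and has norm at most 1. On
good $u$ it differs from $D$ by $O(d^2N^{-5})=O(N^{-3})$. Together with
Eq.~(\ref{bad}), this gives $\|(\widetilde D-D)\{f\}\|=O(N^{-3})$.

Now encode, apply $\widetilde DF^{-1}\widetilde DF\widetilde D$, and decode.
All the factors have norm at most 1, so their errors add to that of
Eq.~(\ref{discrete}). Constant gates prepare and reset the two extra bits on
which $S$ acts, and remove the factor $i$. We obtain an analytic network
whose $N\times N$ block $B(U)$ obeys
\begin{equation}
\|U-B(U)\|=O(N^{-3})<\frac1{2N}.
\label{approx}
\end{equation}

\subsubsection{Removing the error}

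The residual $E=U-B(U)$ is analytic. I add it back, as in
Refs.~\cite{YZZ,Cao}, but entry by entry, so that it is never normalized.

Let $e$ be a real analytic $N\times N$ matrix with all $|e_{jk}|<1$. Given
the input $|k\rangle$, apply Hadamard gates to a fresh $n$-bit register $j$
and a sign bit $\sigma$. Multiply by $\exp(i\sigma\arccos e_{jk})$, exchange
the two $n$-bit registers, and apply Hadamard gates to the work register and
the sign bit. The block is $e/N$. The diagonal gate acts on $2n+1$ bits, so
this network is analytic, with width $O(4^n/n)$ and depth $O(n)$.

By Eq.~(\ref{approx}) we may take $e=2N\mathop{\rm Re}E$ and
$e=2N\mathop{\rm Im}E$, with real and imaginary parts taken entrywise. Rule
(ii) then gives the block
\begin{equation}
\tfrac12B+\tfrac14(2\mathop{\rm Re}E)+\tfrac i4(2\mathop{\rm Im}E)=\tfrac12U .
\end{equation}
Rule (iii) turns this into $\frac32U-\frac12U=U$. The block is unitary, so
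Eq.~(\ref{exact}) holds exactly, and the construction is complete.

\subsection{Completion of the proof: any number of work bits}
\label{sec:all}

We now have a constant $\kappa$ such that, for every $k$, the group $U(2^k)$
has an exact analytic network with at most $\kappa4^k/k$ clean work bits,
$O(4^k)$ gates and depth $O(k)$. This proves Theorem 2 for
$m\geq\kappa4^n/n$. By Sec.~\ref{sec:one}, what remains is large $n$ and
\begin{equation}
2^n/n^2<m<\kappa4^n/n .
\end{equation}
Let $k$ be the largest integer with $\kappa4^k/k\leq m/2$. Then
$n/3\leq k<n$, and $4^k=\Theta(mn)$.

Use one work bit for Eq.~(\ref{white}), and factor $V(U)$ by
Eq.~(\ref{factor}) with $K=2^{k-2}$. Count each pair of diagonal entries of
$\Delta$ as one more factor. There are then $O(4^{n-k})$ factors. Each is a
$2K\times2K$ unitary $G$, analytic in $U$, that acts on two fixed groups of
$K$ rows.

To execute a factor, use $O(n)$ NOT and XOR gates to bring the labels of its
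two groups to $1\cdots10$ and $1\cdots11$. Compute the AND of all label bits
but the last into a flag, using $O(n)$ gates and clean bits. The required
operation is now $\openone\oplus G$ on $k$ bits: the flag, the last label
bit, and the $k-2$ bits within a group. Execute it with the network for
$U(2^k)$, and then undo the flag and the relabeling. The angles are
compositions of analytic functions, and so are analytic in $U$.

All the factors reuse the same work bits, of which there are at most
$m/2+O(n)\leq m$. The number of gates is $O(4^{n-k}4^k)=O(4^n)$. The depth is
$O(n4^{n-k})=O(4^n/m)$, which in this range is $O(4^n/(n+m))$. This completes
the proof of Theorem 2.

\section{Conclusions}
\label{sec:conc}

Two-bit gates are universal for entire families of operations, with the same
optimal orders of size and depth as for one operation, as soon as a single
clean work bit is present. For $n\geq3$ that bit lowers the number of
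continuous branches of a compiler from $2^n+1$ to one. No number of borrowed
bits does the same, and neither do gates on as many as $n-1$ bits. The
discontinuities of synthesis methods without work bits are thus unavoidable.

The construction has limitations. The network of Sec.~\ref{sec:one} is
elementary, and its angles come from one matrix elimination. That of
Sec.~\ref{sec:fast} has very large constants, which I have not tried to
reduce. Its final correction is defined through the exact block $B(U)$, and I
make no claim that this block can be evaluated efficiently on a classical
computer. Also, the target must be supplied as a matrix, including its
overall phase. This last condition is necessary, since otherwise the network
would select a matrix continuously from each class of unitaries modulo phase,
and no such selection exists (see Ref.~\cite{GST}).

Analytic functions on a compact group have bounded derivatives, but I have
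not estimated these bounds. It would be useful to know how slowly the angles
can be made to vary with the target in a network of optimal size. It is also
open whether continuity must increase the constant in front of $4^n$.

\end{document}
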